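\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm d}
\newcommand{\dist}{\mathsf d}
\newcommand{\meas}{\mathfrak m}
\newcommand{\XX}{\boldsymbol X}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Gradient curves of harmonic functions]{A sharp uniqueness threshold for gradient curves of harmonic functions on $\RCD(K,N)$ spaces}
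\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a lower Ricci curvature bound, the gradient flow of a harmonic function is known to be unique and regular in a measure-theoretic sense. We ask whether its individual trajectories are unique. For $n$-dimensional $\RCD(K,N)$ spaces with metric and weight of class $C^\alpha$, $n\ge4$, we prove that almost everywhere uniqueness, away from critical points, holds throughout the class if and only if $\alpha\ge\frac{n-3}{n-2}$. Above this exponent the flow is pointwise Lipschitz almost everywhere. Below it, uniqueness can fail from every point, and the Regular Lagrangian flow can be essentially discontinuous at every point of an open set. Uniqueness also fails from every point on a noncollapsed limit of $3$-manifolds with sectional curvature bounded below. Finally, the exponent $2$ in the Lusin--Lipschitz estimate is shown to be optimal already for gradients of harmonic functions.
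\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the pointwise behaviour of gradient flows of harmonic functions on spaces with Ricci curvature bounded below. We address two questions:
\begin{itemize}
\item is there only one trajectory starting from almost every point?
\item can the exceptional sets in the known regularity estimates be removed, or made smaller?
\end{itemize}

These flows are a basic tool in the structure theory, see \cite{CC,CN,KW}. They replace the gradient flows of semiconcave functions in Alexandrov geometry, which are defined everywhere and Lipschitz \cite{Pet}, as are their counterparts on $\RCD$ spaces \cite{Sturm}. For a harmonic function, Bochner's inequality bounds the Hessian only in $L^2$, and one has to work outside sets of small measure. This is unavoidable for general Sobolev vector fields. However, the gradient of a harmonic function solves an elliptic system with a curvature term of favourable sign, and one might hope for more. We determine how much more is true.

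\subsection*{Lagrangian flows and gradient curves}

Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space, $N<\infty$. By \cite{AT}, a bounded vector field $b\in L^2$ with bounded divergence and symmetric derivative in $L^2$ has a unique \emph{Regular Lagrangian flow} $\XX$. This means that $\XX_0$ is the identity, that $(\XX_s)_*\meas\le C_T\meas$ for $s\le T$, and that for every Lipschitz $f$
\[
\tfrac{\di}{\di s}f(\XX_s(x))=b\cdot\nabla f(\XX_s(x))\quad\text{for a.e. }x\text{ and a.e. }s .
\]
The flow preserves $\meas$ when $\dive b=0$.

Its regularity was studied by Bru\`e and Semola \cite{BS}, after the Euclidean work \cite{CDL}. On noncollapsed spaces, Bru\`e, Deng and Semola \cite{BDS} proved, for compactly supported $b$, that
\begin{equation}\label{eq:LL}
\dist(\XX_s(x),\XX_s(y))\le Ce^{h(x)+h(y)}\dist(x,y),\qquad h\in L^2,
\end{equation}
and they bounded the approximate slopes of $\XX_s$ with the sharp dependence on time. Both $x$ and $y$ must be good points for \eqref{eq:LL} to be useful. In particular, it says nothing about trajectories other than those selected by $\XX$.

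\begin{definition}
Let $u$ be locally Lipschitz, with pointwise Lipschitz constant $\lip u$. A locally Lipschitz curve $\gamma$ is a \emph{gradient curve} of $u$ if $|\gamma'|=\lip u(\gamma)$ and $(u\circ\gamma)'=(\lip u(\gamma))^2$ at almost every time.
\end{definition}

\begin{definition}
Let $0<\alpha<1$. A metric measure space is \emph{of class $C^\alpha$ and dimension $n$} if it is a smooth $n$-manifold endowed with the distance of a locally $C^\alpha$ Riemannian metric $g$ and with a measure $\meas=e^{-V}\mathrm{vol}_g$, where $V$ is locally $C^\alpha$.
\end{definition}

On a space of class $C^\alpha$ harmonic functions are $C^{1,\alpha}$. Their gradient curves are the classical solutions of $\gamma'=\nabla u(\gamma)$, an equation with H\"older continuous right hand side.

\subsection*{The threshold for uniqueness}

Set
\[
\alpha_n:=\frac{n-3}{n-2}.
\]
Our main result is that this exponent separates uniqueness from non-uniqueness. We state its two halves separately.

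\begin{theorem}\label{th:unique}
Let $n\ge3$ and $\alpha\in(0,1)$ with $\alpha\ge\alpha_n$. Let $X$ be an $\RCD(K,N)$ space of class $C^\alpha$ and dimension $n$, and let $u$ be harmonic without critical points in an open set $\Omega\subset X$. Then, for a.e.\ $x\in\Omega$, there is exactly one maximal gradient curve $\xi$ in $\Omega$ starting from $x$.

If $\alpha>\alpha_n$, then for a.e.\ $x$ and every $T$ in the domain of $\xi$ there are $C,r>0$ such that \emph{every} gradient curve $\gamma:[0,T]\to\Omega$ with $\gamma(0)\in B_r(x)$ satisfies
\begin{equation}\label{eq:pointwise}
\dist(\gamma(s),\xi(s))\le C\,\dist(\gamma(0),x)\quad\text{for all }s\in[0,T].
\end{equation}
\end{theorem}

For a smooth structure and $N>n$ we write $\Ric_N=\Ric+\Hess V-\frac{1}{N-n}\di V\otimes\di V$. Points of $\R\times\T^{n-1}$ are denoted by $(t,z)$, where $\T=\R/\Z$.

\begin{theorem}\label{th:branch}
Let $n\ge4$, $0<\alpha<\alpha_n$, $N>n$ and $\delta>0$. There is a structure $(g,\meas)$ of class $C^\alpha$ on $\R\times\T^{n-1}$, $1$-periodic in $t$, with the following properties.
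\begin{itemize}
\item[(i)] It is a $C^\alpha$ limit of smooth periodic structures with $\Ric_N\ge-\delta$. In particular it is $\RCD(-\delta,N)$.
\item[(ii)] The function $u=t$ is harmonic, and $1/2\le|\nabla u|\le1$.
\item[(iii)] At least two gradient curves of $u$ start from every point.
\item[(iv)] Let $\XX$ be the Regular Lagrangian flow of $\nabla u$, lifted from $\T^n$. There is $c>0$ such that $\XX_{1/2}$ has essential oscillation at least $c$ on every nonempty open subset of $\{-1/8<t<0\}$.
\end{itemize}
\end{theorem}

When $N\ge n+2$ is an integer these spaces are Ricci limits, by the usual warped products with small spheres \cite{Lott}. They are collapsed. If we allow singular points, uniqueness fails also in the noncollapsed setting of \cite{BDS}, and even under a lower bound on the sectional curvature.

\begin{theorem}\label{th:alex}
For every $\delta>0$ there is a distance $\dist$ on $\R^3$ which is a locally uniform, noncollapsed limit of the distances of smooth $\Z^3$-periodic metrics with $\sec\ge-\delta$, and for which the following holds. The function $u=x_1+x_2+x_3$ is harmonic, and uncountably many gradient curves of $u$ start from every point.
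\end{theorem}

Our last result concerns the size of the exceptional sets. Consider a smooth periodic structure on $\R\times\T^{n-1}$ with $\Ric_N\ge-1$, uniformly close to the flat one, for which $u=t$ is harmonic. Let $P:\T^{n-1}\to\T^{n-1}$ be the map obtained by following the gradient curves from $\{u=0\}$ to $\{u=1\}$. Bochner's inequality bounds $\log\|DP\|$ in $L^2$, in accordance with \eqref{eq:LL}. No better exponent is possible.

\begin{theorem}\label{th:L2}
Let $n\ge4$, $N>n$, $\delta>0$ and $q>2$. Among the smooth periodic structures on $\R\times\T^{n-1}$ which satisfy $\Ric_N\ge-\delta$, are $\delta$-close to the flat one in $C^0$, and make $u=t$ harmonic, the integral $\int_{\T^{n-1}}(\log\|DP\|)^q$ is unbounded.
\end{theorem}

Let us compare these statements with earlier work. For vector fields in $W^{1,p}(\R^d)$ with bounded divergence, Caravenna and Crippa \cite{CaC} proved a.e.\ uniqueness of trajectories when $p>d$, through a Lipschitz estimate in which only one of the two points has to be good. Bru\`e, Colombo and De Lellis \cite{BCD} showed that it fails for $p<d$; see \cite{PS,Kum,CK} for later examples. The proof of Theorem~\ref{th:unique} follows the strategy of \cite{CaC}. The one-sided estimate comes here from the sign in Bochner's inequality, and at $\alpha=\alpha_n$ it holds only with a logarithmic loss.

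The vector field behind Theorem~\ref{th:branch} moves nested cubes towards a Cantor set. This mechanism is not new: it goes back to Aizenman \cite{Aiz} and is used by Kumar \cite{Kum}. What we add is a way to turn such a field into the gradient of a harmonic function while keeping a lower Ricci bound, with no loss in the exponent. It uses the behaviour of the curvature under time change, studied by Han and Sturm \cite{HS}. Weights were used to pay for singular local constructions by Hupp, Naber and Wang \cite{HNW}. Theorem~\ref{th:alex} exploits the degeneration of harmonic functions at conical singularities, for which see De Philippis and N\'u\~nez-Zimbr\'on \cite{DPN}.

Two questions are not settled here. We do not know whether the threshold is lower for noncollapsed spaces, since the metric in Theorem~\ref{th:alex} is not continuous. We also do not treat curves that meet the critical set of $u$.

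\subsection*{Plan of the paper}
Section~\ref{sec:potential} contains the one-sided estimate, and Section~\ref{sec:unique} the proof of Theorem~\ref{th:unique}. In Section~\ref{sec:realize} we show how to realize divergence-free fields as harmonic gradients. The remaining three sections contain the examples.

\section{H\"older functions with measure-valued Laplacian}\label{sec:potential}

In this section $n\ge3$, balls are Euclidean, and $a$ is a symmetric, uniformly elliptic matrix field of class $C^\alpha$ on $B_2\subset\R^n$. Constants may depend on $a$ and on the function $f$ under consideration.

\begin{lemma}\label{lem:morrey}
Let $f\in W^{1,2}(B_2)\cap C^\alpha(B_2)$ and suppose that $\mu:=\dive(a\nabla f)\ge-C$. Then $\mu$ is a Radon measure, and
\begin{equation}\label{eq:morrey}
|\mu|(B_s(y)\cap B_1)\le Cs^{n-2+\alpha}\quad\text{for all }y\in B_1,\ s>0 .
\end{equation}
\end{lemma}

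\begin{proof}
The distribution $\nu=\mu+C$ is nonnegative, hence a measure. It suffices to consider $s<1/8$. Test the inequality with $\eta^2(f-\inf_{B_{4s}(y)}f)$, where $\eta$ is a cut-off function between $B_{2s}(y)$ and $B_{4s}(y)$. This gives $\int_{B_{2s}(y)}|\nabla f|^2\le Cs^{n-2+2\alpha}$. Testing now with a cut-off function between $B_s(y)$ and $B_{2s}(y)$, we get
\[
\nu(B_s(y))\le \frac Cs\int_{B_{2s}(y)}|\nabla f|+Cs^n\le Cs^{n-2+\alpha}.\qedhere
\]
\end{proof}

We write $y=(t,z)\in\R\times\R^{n-1}$. The next estimate compares points with the same first coordinate. It holds for all such pairs, and its right hand side involves only one of the two points.

\begin{proposition}\label{prop:onesided}
Let $f\in W^{1,2}(B_2)\cap C^\alpha(B_2)$, and suppose that $\mu=\dive(a\nabla f)$ is a signed measure satisfying \eqref{eq:morrey}.
\begin{itemize}
\item[(a)] If $\alpha>\alpha_n$, there is a Borel function $G:B_{1/4}\to[0,\infty]$ with finite integral such that, for all $(t,z),(t,z')\in B_{1/4}$ with $z\neq z'$,
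\[
|f(t,z)-f(t,z')|\le G(t,z)\,|z-z'| .
\]
\item[(b)] If $n\ge4$ and $\alpha=\alpha_n$, then for every integer $J\ge1$ there is such a function $G_J$, with $\int G_J\le CJ^{1/(n-1)}$, for which
\[
|f(t,z)-f(t,z')|\le G_J(t,z)\,|z-z'|+C2^{-\alpha J}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Restrict $\mu$ to $B_1$. By \cite{GW}, the Dirichlet Green function $\Gamma$ of $-\dive(a\nabla\,\cdot\,)$ on $B_1$ satisfies
\[
0\le\Gamma(y,\zeta)\le C|y-\zeta|^{2-n},\qquad |\nabla_y\Gamma(y,\zeta)|\le C|y-\zeta|^{1-n}.
\]
We have $f=f_0-\int\Gamma(\cdot,\zeta)\di\mu(\zeta)$, where $f_0$ solves the homogeneous equation and is therefore Lipschitz on $B_{1/4}$. The identity holds at every point, because \eqref{eq:morrey} makes the potential continuous.

Let $y=(t,z)$, $y'=(t,z')$ and $r=|z-z'|$. If $|\zeta-y|\ge2r$ we use the gradient bound for $\Gamma$, and otherwise we bound its two values separately. In both cases
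\[
|\Gamma(y,\zeta)-\Gamma(y',\zeta)|\le Cr|y-\zeta|^{1-n}+C|y'-\zeta|^{2-n}\mathbf 1_{B_{r/2}(y')}(\zeta).
\]
The function $I(y)=\int|y-\zeta|^{1-n}\di|\mu|(\zeta)$ is integrable on $B_1$. With $s_j=2^{-j}r$ we obtain
\begin{equation}\label{eq:diff}
|f(y)-f(y')|\le Cr(1+I(y))+C\sum_{j\ge0}s_j^{2-n}|\mu|(B_{s_j}(y')).
\end{equation}

To estimate the last sum from the point $y$, introduce the maximal functions
\[
H_j(t,z):=\sup_{R>0}\frac{|\mu|\big((t-2^{-j}R,t+2^{-j}R)\times B^{n-1}_{2R}(z)\big)}{2^{-j}R^n}.
\]
After a dilation of the variable $t$, each $H_j$ is comparable to a Hardy--Littlewood maximal function. Hence
\begin{equation}\label{eq:weak}
|\{H_j>\lambda\}|\le C/\lambda,\quad\text{with $C$ independent of $j$}.
\end{equation}
The ball $B_{s_j}(y')$ lies in the cylinder corresponding to $R=r$. Together with \eqref{eq:morrey}, this yields
\begin{equation}\label{eq:min}
s_j^{2-n}|\mu|(B_{s_j}(y'))\le C\min\big\{s_j^\alpha,\ s_j^{3-n}r^{n-1}H_j(y)\big\}.
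\end{equation}
Set $\theta=1/(n-1)<1$. We shall use that $|\{H>\lambda\}|\le M/\lambda$ for all $\lambda$ implies $\int_{B_1}H^\theta\le CM^\theta$.

(a) Since $\min\{A,B\}\le A^{1-\theta}B^\theta$, the right hand side of \eqref{eq:min} is at most
\[
Cr\,s_j^{\kappa}H_j(y)^\theta,\qquad\kappa=\frac{(n-2)\alpha-(n-3)}{n-1}>0 .
\]
Thus $G=C\big(1+I+\sum_j2^{-j\kappa}H_j^\theta\big)$ has the required properties, by \eqref{eq:weak}.

(b) Let $H=\max_{j\le J}H_j$, so that $|\{H>\lambda\}|\le CJ/\lambda$. The terms with $j>J$ in \eqref{eq:diff} add up to at most $C2^{-\alpha J}$. Since $n>3$, splitting the sum where the two entries of the minimum agree gives, for any $Q\ge0$,
\[
\sum_j\min\{s_j^\alpha,s_j^{3-n}Q\}\le CQ^{\alpha/(\alpha+n-3)}.
\]
For $\alpha=\alpha_n$ the last exponent is $\theta$. Taking $Q=r^{n-1}H(y)$, we see that the terms with $j\le J$ add up to at most $CrH(y)^\theta$. So we can take $G_J=C(1+I+H^\theta)$.
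\end{proof}

\section{Proof of Theorem \ref{th:unique}}\label{sec:unique}

We use $u$ as a coordinate and as the time variable. Two gradient curves are then compared on the same level set, which is the situation of Proposition~\ref{prop:onesided}.

\medskip
\noindent\emph{Step 1: harmonic coordinates.}
Fix a point of $\Omega$. Solve the Dirichlet problem with linear boundary data on a small coordinate ball around it. By the Schauder estimates, the differentials of the solutions are close to those of the data. Since $\di u\ne0$, we can therefore complete $y_1=u$ to a $C^{1,\alpha}$ chart $(y_1,\dots,y_n)=(t,z)$ made of harmonic functions. After translating and dilating the chart we may assume that its image contains $\overline B_2$. This multiplies $u$ by a positive constant, which only rescales time.

In this chart $\meas=\varrho\di y$ and $A^{ij}=\nabla y_i\cdot\nabla y_j$, with $\varrho$ and $A$ of class $C^\alpha$. The Laplacian is $\varrho^{-1}\dive(a\nabla\,\cdot\,)$, where $a=\varrho A$. Gradient curves of $y_1$ solve $y_j'=A^{1j}(y)$, and $A^{11}\ge c>0$.

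By the Bochner inequality on $\RCD$ spaces \cite{Sav}, every harmonic function $h$ satisfies $|\nabla h|^2\in W^{1,2}_{\rm loc}$ and $\Delta|\nabla h|^2\ge2K|\nabla h|^2$ in the sense of distributions. So Lemma~\ref{lem:morrey} applies to $|\nabla(y_1\pm y_j)|^2$. Since
\[
4A^{1j}=|\nabla(y_1+y_j)|^2-|\nabla(y_1-y_j)|^2,
\]
Proposition~\ref{prop:onesided} applies to each $A^{1j}$. We denote again by $G$, or by $G_J$, the sum over $j$ of the resulting functions, extended by zero outside $B_{1/4}$. We cover $\Omega$ by the balls $B_{1/4}$ of countably many such charts.

\medskip
\noindent\emph{Step 2: good curves.}
Let $\chi$ be a Lipschitz cut-off function with compact support in $\Omega$, equal to $1$ on an open set $\Omega'$. The field $\chi\nabla u$ is bounded, has bounded divergence and has derivative in $L^2$. Let $\XX$ be its Regular Lagrangian flow. Since the field is continuous, for a.e.\ $x\in\Omega'$ the curve $\xi(s)=\XX_s(x)$ is a gradient curve as long as it stays in $\Omega'$.

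By bounded compression and Fubini's theorem, for a.e.\ $x$, every $T$ and each of the charts,
\begin{equation}\label{eq:good}
\int_0^TG(\xi(s))\di s<\infty\ \text{ if }\alpha>\alpha_n,\qquad
\liminf_{J\to\infty}\frac1J\int_0^TG_J(\xi(s))\di s=0\ \text{ if }\alpha=\alpha_n .
\end{equation}
For the second statement we used Fatou's lemma and $\int G_J=o(J)$. We fix such an $x$. At the end we let $\Omega'$ exhaust $\Omega$.

\medskip
\noindent\emph{Step 3: comparison in one chart.}
Suppose that $\xi([s_0,s_1])\subset B_{1/4}$, and let $\gamma$ be another gradient curve. Along both curves $t$ increases with speed between two positive constants. Taking $t$ as parameter, the pair $(z,s)$ solves
\[
\frac{\di z_j}{\di t}=\frac{A^{1j}}{A^{11}}(t,z)\quad(j\ge2),\qquad \frac{\di s}{\di t}=\frac1{A^{11}}(t,z).
\]
Set $D(t)=|z_\gamma(t)-z_\xi(t)|+|s_\gamma(t)-s_\xi(t)|$.

Let $\alpha>\alpha_n$, and let $\eta=|\gamma(s_0)-\xi(s_0)|$ be small. Let $t_0$ be the larger of the two initial values of $t$. Both curves reach this level within time $C\eta$, so $D(t_0)\le C\eta$. As long as $\gamma$ stays in $B_{1/4}$, Proposition~\ref{prop:onesided}(a) gives
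\[
D'(t)\le C\,G(t,z_\xi(t))\,D(t).
\]
By \eqref{eq:good} and Gronwall's lemma, $D\le C_x\eta$. For small $\eta$ this keeps $\gamma$ inside $B_{1/4}$. As the speeds are bounded, it follows that $|\gamma(s)-\xi(s)|\le C_x\eta$ on $[s_0,s_1]$. Covering $\xi([0,T])$ by finitely many charts we obtain \eqref{eq:pointwise}, and in particular uniqueness.

Let now $\alpha=\alpha_n$ and $\gamma(s_0)=\xi(s_0)$. Proposition~\ref{prop:onesided}(b) gives $D'\le CG_J(t,z_\xi(t))D+C2^{-\alpha J}$, and $D$ vanishes initially. Therefore
\[
D\le C2^{-\alpha J}\exp\Big(C\int_{s_0}^{s_1}G_J(\xi(s))\di s\Big)\quad\text{for every }J .
\]
By \eqref{eq:good} the right hand side tends to zero along a subsequence. So $D=0$, and $\gamma$ cannot separate from $\xi$. \qed

\section{Divergence-free fields as harmonic gradients}\label{sec:realize}

Let $n=d+1$ with $d\ge3$. Given $v:\R\times\T^d\to\R^d$ with $\dive_zv=0$ and a function $w$, we consider
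\begin{equation}\label{eq:ansatz}
g_0=\di t^2+|\di z-v\di t|^2,\qquad g=e^{2w}g_0,\qquad\meas=e^{2w}\di t\di z .
\end{equation}
The fields $Y=\partial_t+v\cdot\nabla_z$ and $\partial_{z_1},\dots,\partial_{z_d}$ form a $g_0$-orthonormal frame. They preserve the volume $\di t\di z$ of $g_0$, so the Laplacian of $g_0$ is $\Delta_0=Y^2+\Delta_z$. The Laplacian of $(g,\meas)$ is $e^{-2w}\Delta_0$. Hence $u=t$ is harmonic, and
\begin{equation}\label{eq:grad}
\nabla u=e^{-2w}Y,\qquad|\nabla u|=e^{-w}.
\end{equation}
These facts about $u$ remain true, in the weak sense, if $v$ and $w$ are only continuous. Up to parametrization, the gradient curves are the graphs of the solutions of $z'=v(t,z)$, whatever $w$ is. We are thus free to use $w$ to correct the curvature.

We have $\meas=e^{-V}\mathrm{vol}_g$ with $V=(n-2)w$. The formulas for a conformal change read
\begin{align*}
\Ric_g&=\Ric_{g_0}-(n-2)(\Hess_0w-\di w\otimes\di w)-\big(\Delta_0w+(n-2)|\di w|_0^2\big)g_0,\\
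\Hess_gw&=\Hess_0w-2\di w\otimes\di w+|\di w|_0^2\,g_0 .
\end{align*}
The Hessian of $w$ cancels in the sum, and we find the time change formula (cf.\ \cite{HS})
\begin{equation}\label{eq:time}
\Ric_N=\Ric_{g_0}-(\Delta_0w)\,g_0-\frac{(n-2)(N-2)}{N-n}\di w\otimes\di w .
\end{equation}
So any curvature error can be absorbed by a superharmonic $w$. The next proposition computes the cost when $v$ is supported in tubes of radius $\rho$ which are about $\ell$ apart.

\begin{proposition}\label{prop:realize}
Let $N>n$, $0<\beta<d-2$ and $L\ge1$. There are $\eps_0,C>0$, depending only on $d,N,\beta,L$, with the following property. Let $0<\eps\le\eps_0$, $0<L\rho\le\ell\le1/8$ and $\Lambda\ge0$. Let $v$ be a smooth divergence-free field, let $c_i:\R\to\T^d$ be finitely many smooth curves, and let $\chi:\R\to[0,1]$ be smooth. Assume that:
\begin{itemize}
\item[(1)] $|\nabla_{t,z}^jv|\le\eps\rho^{-j}$ for $j=0,1,2$, and $\supp v\subset\bigcup_i\{|z-c_i(t)|\le L\rho\}$;
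\item[(2)] $|c_i'|\le\eps$ and $|c_i''|\le\eps/\ell$, and each point belongs to at most $L$ of the sets $U_i=\{|z-c_i(t)|\le2\ell\}$;
\item[(3)] $v$ and all the $c_i'$ vanish at the times when $\chi\ne1$, and $|\chi'|^2+|\chi''|\le\Lambda$.
\end{itemize}
Then there is a smooth function $w$, vanishing when $\chi=0$, such that
\[
0\le w\le C\eps,\qquad|\nabla_{t,z}w|\le C\eps(\rho^{-1}+\sqrt\Lambda),
\]
and the structure \eqref{eq:ansatz} satisfies
\[
\Ric_N\ge-C\eps\big(\rho^\beta\ell^{-\beta-2}+\Lambda\big).
\]
\end{proposition}

\begin{proof}
Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $y_i=(z-c_i(t))/\rho$. Fix a smooth cut-off function $\zeta$ between $B_1$ and $B_2$ in $\R^d$, and set
\[
F_i=\langle y_i\rangle^{-\beta}\,\zeta\Big(\frac{z-c_i(t)}\ell\Big),\qquad F=\sum_iF_i,\qquad\Psi=\rho^{-2}\sum_i\langle y_i\rangle^{-\beta-2}\mathbf 1_{U_i}.
\]
Then $0\le F\le L$, and $\Psi\ge c\rho^{-2}$ on $\supp v$. The entries of $g_0$ and of its inverse are polynomials in $v$, so
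\begin{equation}\label{eq:ric0}
|\Ric_{g_0}|\le C(|\nabla^2v|+|\nabla v|^2)\le C_1\eps\chi\Psi .
\end{equation}

On $U_i$ we have $\rho\langle y_i\rangle\le3\ell$, and therefore
\begin{equation}\label{eq:Fi}
|\nabla_z^jF_i|\le C\rho^{-j}\langle y_i\rangle^{-\beta-j}\quad\text{for }j=1,2 .
\end{equation}
In $\R^d$ one has $\Delta\langle y\rangle^{-\beta}\le-c_0\langle y\rangle^{-\beta-2}$ with $c_0=\beta(d-2-\beta)>0$. The cut-off only acts where $\rho\langle y_i\rangle\ge\ell$. Hence
\[
\Delta_zF\le-c_0\Psi+C\rho^\beta\ell^{-\beta-2}.
\]
Next, $YF_i=(v-c_i')\cdot\nabla_zF_i$ and
\[
Y^2F_i=\nabla^2_zF_i(v-c_i',v-c_i')+(Yv)\cdot\nabla_zF_i-c_i''\cdot\nabla_zF_i .
\]
We sum over $i$ and use \eqref{eq:Fi}. The first terms contribute at most $C\eps^2\Psi$. The second ones contribute at most $C\eps\rho^{-2}\mathbf 1_{\supp v}\le C\eps\Psi$. The third ones contribute at most $C\eps\Psi$, because $|\nabla_zF_i|\le C\ell\rho^{-2}\langle y_i\rangle^{-\beta-2}$. For $\eps_0$ small we conclude that
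\begin{equation}\label{eq:F}
\Delta_0F\le-\tfrac12c_0\Psi+C\rho^\beta\ell^{-\beta-2},\qquad|\di F|_0^2\le C\Psi ,
\end{equation}
the second bound being a direct consequence of \eqref{eq:Fi} and (2).

Let $M=4C_1/c_0$ and $w=M\eps\chi F$. The bounds on $w$ and $\nabla w$ are clear. By (3) we have $\chi'\,YF=0$, so $\Delta_0w=M\eps(\chi\Delta_0F+\chi''F)$. Inserting \eqref{eq:ric0} and \eqref{eq:F} in \eqref{eq:time} gives
\[
\Ric_N\ge\Big[(2C_1-C_1-CM^2\eps)\,\eps\chi\Psi-C\eps\big(\rho^\beta\ell^{-\beta-2}+\Lambda\big)\Big]g_0 .
\]
The first term is nonnegative if $\eps_0$ is small. Since $g_0\le g$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{th:branch}}

We build two families of moving cubes which never meet. Each family carries a trajectory out of every point of $\{t=0\}$.

\medskip
\noindent\emph{Step 1: parameters.}
Since $\alpha<\alpha_n=(d-2)/(d-1)$, we can choose $\gamma$ with $\frac{d-1}{d-2}<\gamma<\frac1\alpha$. Then we choose $\beta<d-2$ close to $d-2$ and $\sigma\in(0,1/3)$ small, so that
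\begin{equation}\label{eq:param}
(\gamma-1)\beta>1+\sigma,\qquad\alpha\gamma<1-\sigma .
\end{equation}
For $k\ge k_0$, where $k_0$ is large, set
\[
\ell_k=2^{-k},\qquad\rho_k=\ell_k^\gamma,\qquad\tau_k=\ell_k^\sigma,\qquad t_k=\sum_{j\ge k}\tau_j,\qquad I_k=[t_{k+1},t_k].
\]
We require $t_{k_0}<1/4$ and $\rho_{k_0}<\ell_{k_0}/30$. Note that $\rho_{k+1}<\rho_k/2$.

\medskip
\noindent\emph{Step 2: the vector field.}
Let $Q(c,r)$ be the closed cube with centre $c$ and side $r$. Put $p^0=0$ and $p^1=(\frac13,\frac15,0,\dots,0)$. For $i=0,1$ let $\mathcal C^i_k\subset\T^d$ be the set of centres of the dyadic cubes of side $\ell_k$, translated by $p^i$. The points of $\mathcal C^i_{k+1}$ are then $c+\frac14\ell_ke$, with $c\in\mathcal C^i_k$ and $e\in\{\pm1\}^d$.

Choose a smooth nonincreasing function $a_k$ which goes from $\ell_k/4$ to $\rho_k/4$ in the middle third of $I_k$, is constant before and after, and satisfies $|a_k^{(j)}|\le C\ell_k\tau_k^{-j}$ for $j\le3$. Consider the curves
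\begin{equation}\label{eq:curves}
t\mapsto c+a_k(t)e,\qquad c\in\mathcal C^0_k\cup\mathcal C^1_k,\quad e\in\{\pm1\}^d .
\end{equation}

We claim that at each time the open cubes of side $\rho_k/2$ centred at these points are disjoint. Two points with the same $c$ differ by $2a_k\ge\rho_k/2$ in some coordinate. Two points of the same family with different $c$ differ by at least $\ell_k-2a_k\ge\ell_k/2$ in some coordinate. For two points of different families, the first two coordinates of the difference, divided by $\ell_k$, are congruent modulo $1$ to
\[
\frac{2^k}3+\iota_1\lambda,\qquad\frac{2^k}5+\iota_2\lambda,\qquad\text{where }\lambda=\frac{2a_k}{\ell_k}\in(0,\tfrac12],\quad\iota_1,\iota_2\in\{0,\pm1\}.
\]
If both were at distance less than $1/30$ from $\Z$, then $\lambda$ would be at distance less than $1/30$ from $1/3$, and also from $1/5$ or $2/5$. This is impossible. So the points differ by at least $\ell_k/30>\rho_k$ in some coordinate, and the claim follows.

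For each $e$ fix a smooth divergence-free field $W_e$ on $\R^d$, supported in the interior of $Q(0,1/2)$ and equal to $e$ on $Q(0,2^{-\gamma})$. Such a field is obtained by cutting off a linear antisymmetric potential of the constant field $e$. Define
\[
v_k(t,z)=a_k'(t)\sum_{c,e}W_e\Big(\frac{z-c-a_k(t)e}{\rho_k}\Big).
\]
During $I_k$ this field translates rigidly the cubes of side $\rho_{k+1}$ centred at the points \eqref{eq:curves}. In particular,
\begin{equation}\label{eq:nest}
\text{its flow carries }Q(c+\tfrac14\ell_ke,\rho_{k+1})\text{ into }Q(c,\rho_k).
\end{equation}

\medskip
\noindent\emph{Step 3: curvature and regularity.}
Let $\chi_k$ be a cut-off function supported in the interior of $I_k$ and equal to $1$ on its middle third. Since $\rho_k\le\ell_k\le\tau_k$, for $k_0$ large Proposition~\ref{prop:realize} applies to $v_k$, to the curves \eqref{eq:curves} and to $\chi_k$, with
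\[
\eps=C\ell_k^{1-\sigma},\qquad\rho=\rho_k,\qquad\ell=\ell_k,\qquad\Lambda=C\tau_k^{-2},\qquad L=L(d).
\]
It provides a function $w_k$, supported in the interior of $I_k\times\T^d$, for which
\[
\Ric_N\ge-C\big(\ell_k^{(\gamma-1)\beta-1-\sigma}+\ell_k^{1-3\sigma}\big).
\]
By \eqref{eq:param} this is at least $-\delta$ if $k_0$ is large. Interpolating between the $C^0$ and $C^1$ bounds,
\[
\|v_k\|_{C^\alpha}+\|w_k\|_{C^\alpha}\le C\ell_k^{1-\sigma}\rho_k^{-\alpha}=C\ell_k^{1-\sigma-\alpha\gamma},
\]
which is summable, again by \eqref{eq:param}.

Let $v=\sum_{k\ge k_0}v_k$ and $w=\sum_{k\ge k_0}w_k$, extended periodically in $t$, and define $(g,\meas)$ by \eqref{eq:ansatz}. Different levels have disjoint supports. Hence the partial sums define smooth structures with $\Ric_N\ge-\delta$, which converge in $C^\alpha$. This proves (i), by the stability of the $\RCD$ condition \cite{GMS}. Enlarging $k_0$ we may assume that $|v|\le1$ and $3/4\le e^{-2w}\le1$. Then (ii) follows from \eqref{eq:grad}.

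\medskip
\noindent\emph{Step 4: non-uniqueness.}
Fix $z\in\T^d$ and $i\in\{0,1\}$. Choose nested cubes $Q(c^i_k,\ell_k)\ni z$ with $c^i_k\in\mathcal C^i_k$. For $0<t\le1$ the field $v$ is smooth. Let $\eta$ be a solution of $\eta'=v(t,\eta)$ with $\eta(t_J)\in Q(c^i_J,\rho_J)$. By \eqref{eq:nest} and induction,
\begin{equation}\label{eq:track}
\eta(t)\in Q(c^i_k,\ell_k)\ \text{ for }t\in I_k,\ k_0\le k<J,\qquad\eta(t)\in Q^i:=Q(c^i_{k_0},\rho_{k_0})\ \text{ for }t\in[t_{k_0},1].
\end{equation}
Take $\eta(t_J)=c^i_J$ and let $J\to\infty$. By the Arzel\`a--Ascoli theorem we obtain a solution $\eta^i$ on $[0,1]$ with $\eta^i(0)=z$ and $\eta^i(1)\in Q^i$.

The first coordinates of $c^0_{k_0}$ and $c^1_{k_0}$ differ by at least $\ell_{k_0}/3$, so $Q^0$ and $Q^1$ are at distance at least $\ell_{k_0}/4$. Thus two different gradient curves start from each point with $t\in\Z$. From any other point, a gradient curve reaches such a level in finite time. This proves (iii).

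\medskip
\noindent\emph{Step 5: discontinuity of the Lagrangian flow.}
Let $x=(-s_0,z)$ with $0<s_0<1/8$. Let $E^i_J$ be the set of points $(t,\eta(t))$, where $t_J<t<2t_J$ and $\eta$ is a solution with $\eta(t_J)$ in the interior of $Q(c^i_J,\rho_J)$. These sets are open and nonempty, and they shrink to $(0,z)$ as $J\to\infty$.

Since $\XX$ preserves $\meas$, the set $\XX_{s_0}^{-1}(E^i_J)$ has positive measure. Almost every trajectory of $\XX$ is a gradient curve, and $\nabla u=\partial_t$ on $\{-3/4\le t\le0\}$. Hence, up to a null set, $\XX_{s_0}^{-1}(E^i_J)$ is contained in any given neighbourhood of $x$ when $J$ is large.

Consider a gradient curve which is in $E^i_J$ at time $s_0$. Since $3/4\le\di t/\di s\le1$, at time $1/2$ it has $1/4<t<1$. By \eqref{eq:track}, its $z$-component then lies in $Q^i$. So every neighbourhood of $x$ contains two sets of positive measure which $\XX_{1/2}$ sends into $\R\times Q^0$ and $\R\times Q^1$, respectively. This proves (iv). \qed

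\section{Proof of Theorem \ref{th:L2}}

We fill straight thin tubes with a chaotic flow. Katok \cite{Kat} constructed a smooth area-preserving diffeomorphism $\Phi$ of the disc, infinitely tangent to the identity on the boundary, with positive top Lyapunov exponent almost everywhere. Extend it to $\R^2$ by the identity. By Fatou's lemma,
\begin{equation}\label{eq:katok}
\int_{\R^2}(\log\|D\Phi^m\|)^q\ge c\,m^q\quad\text{for all large integers }m .
\end{equation}
Like every compactly supported area-preserving diffeomorphism of the plane, $\Phi$ is the time-one map of a smooth, compactly supported, divergence-free field $W_0(s,\cdot)$. We may take $W_0$ to be $1$-periodic in $s$. On $\R^d=\R^2\times\R^{d-2}$ set
\[
W(s,y',y'')=\zeta(y'')\,(W_0(s,y'),0),
\]
where $\zeta$ is a cut-off function equal to $1$ on the unit ball. This field is divergence-free.

Choose $\beta\in(0,d-2)$ such that $2d/(\beta+2)<q$, and fix a small $\kappa_0>0$. Let $1/\ell$ be a large integer and let $\rho=\ell^{(\beta+2)/\beta}$. Choose $\kappa\in[\kappa_0/2,\kappa_0]$ such that $m=\kappa/\rho$ is an integer. Let the points $c_i$ range over the lattice $\ell\Z^d/\Z^d$, and set
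\[
v(t,z)=\kappa\sum_iW\Big(mt,\frac{z-c_i}\rho\Big).
\]
Proposition~\ref{prop:realize} applies with constant curves, $\chi=1$, $\Lambda=0$ and $\eps=C\kappa_0$. The function $w$ built in its proof is then independent of $t$. Since $\rho^\beta\ell^{-\beta-2}=1$, we get a periodic structure with $\Ric_N\ge-C\kappa_0$ which is $C\kappa_0$-close to the flat one. We fix $\kappa_0$ so that $C\kappa_0\le\delta$.

In each of the $\ell^{-d}$ tubes, in the rescaled variables and for $|y''|<1$, the map $P$ is $(y',y'')\mapsto(\Phi^m(y'),y'')$. Elsewhere $\log\|DP\|\ge0$, since $P$ preserves volume. By \eqref{eq:katok},
\[
\int_{\T^d}(\log\|DP\|)^q\ge c\,(\rho/\ell)^dm^q\ge c'\rho^{\frac{2d}{\beta+2}-q},
\]
which tends to infinity as $\ell\to0$. \qed

\section{Proof of Theorem \ref{th:alex}}

We introduce very weak conical singularities along families of lines. A gradient curve which reaches one of these lines can follow it for any length of time.

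\medskip
\noindent\emph{Step 1: the space.}
For $k\ge2$ let $\iota(k)=3$ if $k$ is even and $\iota(k)=2$ if $k$ is odd. The \emph{lines of level $k$} are
\[
L_k(p)=\{x_1=2^{-k},\ x_{\iota(k)}=p\},\qquad p\in2^{-k}\Z,
\]
together with their translates by $\Z e_1$. The coordinate along $L_k(p)$ is $x_{\iota(k+1)}$. The tubes of radius $R_k=2^{-k-3}$ around all these lines are pairwise disjoint.

Fix a smooth function $h\ge0$ on $(0,\infty)$ with $h(r)=-\log r$ for $r\le1/2$, $h(r)\le-\log r$ for $r\le1$, and $h=0$ on $[1,\infty)$. Seen as a radial function on $\R^2\setminus\{0\}$, it satisfies $\Delta h\le C$. Let $\kappa\in(0,1)$ be small. Let $g$ be the Euclidean metric outside the tubes, and in a tube of level $k$ let
\[
g=\di x_{\iota(k+1)}^2+e^{2w_k}\big(\di x_1^2+\di x_{\iota(k)}^2\big),\qquad w_k=\kappa R_k^2\,h(r/R_k),
\]
where $r$ is the Euclidean distance from the axis. In the tube we have
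\begin{equation}\label{eq:factor}
1\le e^{2w_k}\le(R_k/r)^{1/2}.
\end{equation}

Let $\Theta_j$ be smooth, concave and nondecreasing, equal to the identity on $(-\infty,j]$ and constant on $[j+1,\infty)$. Define $g_j$ by keeping only the levels $k\le j$ and replacing $h$ with $\Theta_j\circ h$. The metrics $g_j$ are smooth and periodic, and they increase with $j$. Since $\Delta(\Theta_j\circ h)\le C$, each tube is the product of a line and of a surface with curvature at least $-C\kappa$. So $\sec_{g_j}\ge-\delta$ for $\kappa$ small.

By \eqref{eq:factor}, $g_j\le\varphi(x_1)^2g_{\rm eucl}$ for a periodic function $\varphi$, independent of $j$, with $\int_0^1\varphi^2\le1+4\sum_kR_k<\infty$. A segment of Euclidean length $r\le1$ parallel to $e_1$ therefore has $g_j$-length at most $C\sqrt r$. Moreover, every interval of length $r$ contains a value of $x_1$ at which $\varphi\le C/\sqrt r$. Joining two points by three segments, we get
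\[
|x-x'|\le\dist_{g_j}(x,x')\le C|x-x'|^{1/2}\quad\text{for }|x-x'|\le1 .
\]
Hence the distances $\dist_{g_j}$ converge locally uniformly to a distance $\dist$. It is locally the distance of $g$ away from the lines and from the planes $\{x_1\in\Z\}$. In particular the limit is noncollapsed.

In a tube, the Laplacian of $g_j$ is the second derivative along the axis plus a function times the Euclidean Laplacian in the other two variables. Thus $u=x_1+x_2+x_3$ is harmonic for every $g_j$, and it is $\sqrt3$-Lipschitz. By the stability of harmonic functions \cite{AH}, it is harmonic on the limit.

\medskip
\noindent\emph{Step 2: elementary gradient curves.}
In a tube of level $k$, away from the axis,
\[
\nabla u=e_{\iota(k+1)}+e^{-2w_k}(e_1+e_{\iota(k)}).
\]
So gradient curves project to the cross-section as straight lines of direction $(1,1)$. By \eqref{eq:factor}, those aimed at the axis reach it in time at most $2R_k$. In the same way, from each point of the axis a gradient curve leaves the tube in time at most $2R_k$.

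A point at Euclidean distance $r\le R_k$ from the axis is at $\dist$-distance at least $\int_0^re^{w_k}$ from it, and the ratio of this integral to $r$ diverges as $r\to0$. Along the axis, $\dist$ is Euclidean. Therefore $\lip u=1$ on the axis, and the axis itself, travelled at unit speed in the positive direction, is a gradient curve.

Let us join $L_{k+1}(p')$ to $L_k(p)$. We leave the first axis, cross the flat region, and enter a tube of level $k$ aiming at its axis. To aim correctly it suffices to translate the starting point along $L_{k+1}(p')$, since this changes the coordinate $x_{\iota(k)}$. The duration of the arc and the increments of all coordinates are at most $2^{-k-1}+2R_k+2R_{k+1}<2^{-k}$. Hence there are $a_k,b_k\in[0,2^{-k}]$ such that, for all $p'$ and $p$, a gradient curve goes
\begin{equation}\label{eq:arc}
\text{from }L_{k+1}(p')\cap\{x_{\iota(k)}=p-a_k\}\quad\text{to}\quad L_k(p)\cap\{x_{\iota(k+1)}=p'+b_k\}.
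\end{equation}

\medskip
\noindent\emph{Step 3: concatenation.}
Fix a point $(0,z_2,z_3)$. For each $k\ge2$ choose $p_k\in2^{-k}\Z$ with
\[
4\cdot2^{-k}\le p_k-z_{\iota(k)}<6\cdot2^{-k}.
\]
There are two choices for each $k$. Let $k\ge3$. By \eqref{eq:arc}, the arc coming from $L_{k+1}(p_{k+1})$ reaches $L_k(p_k)$ at the longitudinal coordinate $p_{k+1}+b_k$. The arc going to $L_{k-1}(p_{k-1})$ leaves it at $p_{k-1}-a_{k-1}$. Since $\iota(k-1)=\iota(k+1)$,
\[
2\cdot2^{-k}\le(p_{k-1}-a_{k-1})-(p_{k+1}+b_k)\le12\cdot2^{-k}.
\]
So the two arcs can be joined by moving forward along $L_k(p_k)$.

The durations of all these pieces are summable, their speed is at most $\sqrt3$, and they converge to $(0,z_2,z_3)$ as $k\to\infty$. Their concatenation is therefore a gradient curve starting from this point. It meets the plane $\{x_1=2^{-k}\}$ only along $L_k(p_k)$, so different sequences $(p_k)$ give different curves.

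By periodicity, uncountably many gradient curves start from each point with $x_1\in\Z$. From any other point, Step 2 provides a gradient curve which crosses finitely many tubes and reaches such a plane in finite time. \qed

\end{document}
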